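# A short proof that the Hollmann schemes are pseudocyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollmann and Xiang proved that, for an odd prime $m$, the orbital scheme of $\mathrm{P\Gamma L}(2,2^m)$ on the exterior lines to a conic is pseudocyclic. We prove this directly from the definition. With $t=m(2^m+1)$, every nontrivial valency is at most $t$, and every nontrivial multiplicity is divisible by $t$. The two lists have the same length and the same sum, so all their entries equal $t$. The argument does not require knowing the orbitals, and it covers $\mathrm{PGL}(2,2^m)$ at the same time. We also give a short proof of Hollmann and Xiang's stronger identity for intersection numbers.

## 1. Introduction

Suppose that a group $G$ acts on a set of size $n$, and that any two points are interchanged by some element of $G$. Then the orbits of $G$ on ordered pairs, called *orbitals*, form a symmetric association scheme. We use only the following basic facts about it [2, Chapter 2].

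The adjacency matrices $A_0=I,A_1,\dots,A_d$ of the orbitals commute with $G$ and span a commutative algebra, the Bose–Mesner algebra. This algebra has a second basis, its primitive idempotents $E_0=J/n,E_1,\dots,E_d$, where $J$ is the all-one matrix. These are mutually orthogonal and sum to $I$. The *valencies* $n_i$ (the row sums of the $A_i$) and the *multiplicities* $\mu_i=\operatorname{rank}E_i$ therefore satisfy

$$n_1+\dots+n_d=n-1=\mu_1+\dots+\mu_d. \tag{1}$$

The scheme is *pseudocyclic* if $\mu_1=\dots=\mu_d$.

Let $q=2^m$ with $m\ge2$. Let $\mathcal E$ be the set of *exterior* lines to a nonsingular conic in $\mathrm{PG}(2,q)$, that is, the lines missing the conic.

**Theorem 1.** *Suppose that either*

* *(a) $G=\mathrm{PGL}(2,q)$ and $t=q+1$, or*
* *(b) $m$ is an odd prime, $G=\mathrm{P\Gamma L}(2,q)$ and $t=m(q+1)$.*

*Then the orbitals of $G$ on $\mathcal E$ form a symmetric association scheme whose nontrivial valencies and multiplicities all equal $t$. In particular, the scheme is pseudocyclic.*

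### Previous work

Hollmann [4] proved (a) and conjectured (b). Part (b) is the main theorem of Hollmann and Xiang [5]. Their proof starts from the classification of the orbitals in (a) by cross-ratios and from explicit intersection numbers, both obtained in [6]. A general criterion [2, Proposition 2.2.7] turns pseudocyclicity into a statement about sums of intersection numbers. They evaluate these sums through a stronger identity (Theorem 2 below), which they prove using the permutation polynomials of [7] and Singer difference sets.

The simplest earlier proof of (b) known to me is due to Muzychuk and Ponomarenko [8, Theorem 2.4 in the arXiv version]. They show that a commutative pseudocyclic scheme stays pseudocyclic when it is fused by a group of algebraic automorphisms acting semiregularly on the nontrivial classes. As they point out, this shortens [5] substantially. It removes the permutation polynomials, but it needs two inputs: part (a), and the action of the Frobenius map on the orbitals in (a).

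The theorem also appears in group-theoretic language in Bamberg, Giudici, Liebeck, Praeger and Saxl [1, Theorem 1.2(iii) and Corollary 1.5]: these groups are *strongly $\frac32$-transitive*. In that language, the standard route is to decompose the permutation character using the character table of $\mathrm{PGL}(2,q)$, and then to follow the constituents under field automorphisms.

### What is new

The statements are known, and the contribution is the proof. Its main step is the identity

$$2\dim W=(q+1)\dim W^U,$$

where $W$ is a nontrivial eigenspace of the scheme and $W^U$ is its subspace fixed by the translation group $U$. The identity comes from the fact that two exterior lines meet on exactly one tangent.

The proof of (b) needs neither of the two inputs to the Muzychuk–Ponomarenko argument, nor their fusion theorem. It also uses no intersection numbers, pseudocyclicity criterion or character table of $\mathrm{PGL}(2,q)$.

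Section 2 fixes coordinates, and Section 3 proves Theorem 1. Section 4, which is not needed for Theorem 1, proves the stronger identity of [5] in its full generality.

## 2. Coordinates

Write $F=\mathbb F_q$, and let $\operatorname{Tr}:F\to\mathbb F_2$ be the trace. Take the conic

$$\{(\xi,\xi^2,1):\xi\in F\}\cup\{(0,1,0)\}.$$

The group $\mathrm{P\Gamma L}(2,q)$ acts by collineations preserving the conic, and induces its usual action on the parameter $\xi\in F\cup\{\infty\}$. The tangents are the $q+1$ lines through the nucleus $(1,0,0)$. The group $\mathrm{PGL}(2,q)$ is transitive on the conic, hence on the tangents.

Every other line has the form
$$[x,y]:\quad X_0+xX_1+yX_2=0.$$
It is exterior exactly when $x\neq0$ and $x\xi^2+\xi+y$ has no root in $F$, that is, when $\operatorname{Tr}(xy)=1$. So $\mathcal E$ is the disjoint union of the *pencils*

$$\mathcal E_x=\{[x,y]:\operatorname{Tr}(xy)=1\},\qquad x\in F^*,$$

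each of size $q/2$. The pencil $\mathcal E_x$ consists of the exterior lines through the point $(x,1,0)$ of the tangent $L_\infty:X_2=0$.

Thus $n=|\mathcal E|=q(q-1)/2$. Since $|\mathrm{PGL}(2,q)|=q(q^2-1)$, we have $|G|=2nt$ in both cases of Theorem 1.

For $b\in F$ and $a\in F^*$, the maps $\xi\mapsto\xi+b$, $\xi\mapsto\xi/a$ and $\xi\mapsto\xi^2$ are induced by the collineations sending $(X_0,X_1,X_2)$ to

$$(X_0+bX_2,\ X_1+b^2X_2,\ X_2),\qquad (X_0,\ X_1/a,\ aX_2),\qquad (X_0^2,\ X_1^2,\ X_2^2).$$

On lines they act, respectively, by

$$u_b[x,y]=[x,\ y+b+xb^2],\qquad h_a[x,y]=[ax,\ y/a],\qquad \phi[x,y]=[x^2,y^2].$$

The group $U=\{u_b:b\in F\}$ has order $q$, and its nonidentity elements are involutions.

## 3. Proof of Theorem 1

We begin with two observations.

**(A)** *The orbits of $U$ on $\mathcal E$ are the pencils $\mathcal E_x$, and $u_{1/x}$ fixes every line of $\mathcal E_x$.* Indeed, $U$ preserves $\mathcal E_x$. The additive map $b\mapsto b+xb^2$ has kernel $\{0,1/x\}$, so each orbit has size $q/2=|\mathcal E_x|$.

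**(B)** *The common point of two distinct exterior lines lies on exactly one tangent.* Indeed, this point is not the nucleus, so exactly one line joins it to the nucleus.

**Step 1. The orbitals are symmetric, and every valency is at most $t$.**

Let $\ell\ne\ell'$ be exterior lines. By (B), after applying an element of $G$ we may assume that they meet on $L_\infty$, and so lie in one pencil. By (A), some involution interchanges them, and another involution fixes both.

The first involution shows that $G$ is transitive and that its orbitals form a symmetric scheme. In particular $|G_\ell|=|G|/n=2t$. The second shows that the valency $|G_\ell:G_{\ell,\ell'}|$ is at most $t$.

**Step 2. Every nontrivial multiplicity is divisible by $t$.**

Let $W\subseteq\mathbb C^{\mathcal E}$ be the image of $E_i$, where $i\geq1$. Then $W$ is nonzero and $G$-invariant, and $JW=0$. Let $W^U$ be the subspace of $U$-invariant functions in $W$, and put $r=\dim W^U$.

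For a tangent $L$, let $M_L$ be the matrix whose $(\ell,\ell')$ entry is $1$ if $\ell\cap L=\ell'\cap L$, and $0$ otherwise. There are $q+1$ tangents, so (B) gives

$$\sum_L M_L=qI+J. \tag{2}$$

Identify group elements with their permutation matrices. By (A), $M_{L_\infty}=\frac12\sum_{u\in U}u$, which is $q/2$ times the averaging projection onto the $U$-invariant functions. Hence $M_{L_\infty}$ preserves $W$ and has trace $qr/2$ on it. The same holds for every $M_L$, since these matrices are conjugate under $G$. Taking traces on $W$ in (2) gives $q\dim W=(q+1)qr/2$, that is,

$$2\dim W=(q+1)\,r. \tag{3}$$

In case (b) we claim that $m$ divides $r$. By (A), we may regard $W^U$ as a space of functions of $x\in F^*$. Composition with $h_a$ and $\phi$ shows that it is closed under $f(x)\mapsto f(ax)$ and under $f(x)\mapsto f(x^2)$.

The first property implies that $W^U$ has a basis $S$ consisting of characters of the cyclic group $F^*$. Indeed, the $\chi$-component of $f$ is $\frac1{q-1}\sum_a\overline{\chi(a)}f(ax)$, which again lies in $W^U$. The second property implies that $S$ is closed under $\chi\mapsto\chi^2$. The $m$-th iterate of this map is the identity. Its only fixed point is the trivial character, which is not in $S$ because $JW=0$. Since $m$ is prime, $S$ splits into orbits of size $m$, and the claim follows.

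In both cases, (3) now shows that $t$ divides $2\dim W$. As $t$ is odd, it divides $\dim W=\mu_i$.

**Step 3. Conclusion.**

By Steps 1 and 2, $n_i\le t\le\mu_i$ for $1\le i\le d$. By (1), equality holds throughout. $\qquad\blacksquare$

## 4. The stronger identity

In this section the scheme is that of $\mathrm{PGL}(2,q)$. To state the identity as in [5], we first recover the labelling of the orbitals used there. Put $T_0=\{c\in F:\operatorname{Tr}(c)=0\}$ and $T_0^*=T_0\setminus\{0\}$, and define

$$\rho([x,y],[z,w])=(xw+yz)^2+(x+z)(y+w).$$

**Lemma** ([6]). *The orbitals of $\mathrm{PGL}(2,q)$ on $\mathcal E$ are the sets $R_c=\{(\ell,\ell'):\rho(\ell,\ell')=c\}$ for $c\in T_0$, and $R_0$ is the diagonal. Moreover, $\phi(R_c)=R_{c^2}$.*

*Proof.* The group is generated by the $u_b$, the $h_a$, and $\xi\mapsto1/\xi$, which acts as $[x,y]\mapsto[y,x]$. The last two kinds of generator visibly preserve $\rho$. The map $u_b$ adds $b^2(x+z)^2$ to each of the two summands of $\rho$, so it also preserves $\rho$. Thus $\rho$ is constant on orbitals, and it vanishes on the diagonal.

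As in Step 1, every other orbital contains a pair of distinct lines $[x,y],[x,w]$ from one pencil. On such a pair, $\rho=(xy+xw)^2$. Here $xy$ and $xw$ can be any two distinct elements of trace $1$, so these values fill out exactly $T_0^*$. By Theorem 1(a), there are $(n-1)/(q+1)=q/2-1=|T_0^*|$ nondiagonal orbitals. Hence $\rho$ labels them bijectively.

The last assertion follows from $\rho(\phi\ell,\phi\ell')=\rho(\ell,\ell')^2$. $\qquad\blacksquare$

Let $A_c$ be the adjacency matrix of $R_c$. The intersection numbers are defined by $A_aA_b=\sum_{c\in T_0}p^c_{a,b}A_c$.

**Theorem 2** ([5, Theorem 3.2]). *Let $m$ be odd, let $1\le k\le m-1$ with $\gcd(k,m)=1$, and put $\sigma=2^k$. Then*

$$\sum_{c\in T_0^*}p^b_{c,c^\sigma}=q+1\qquad\text{for every } b\in T_0^*.$$

*Proof.* By the Lemma, conjugation by $\phi^k$ is an automorphism $\alpha$ of the Bose–Mesner algebra with $\alpha(A_c)=A_{c^\sigma}$. It permutes the primitive idempotents and fixes $E_0$.

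For $b\in T_0$, write $A_bE_i=\theta_b(i)E_i$. Compute the trace of the linear map $M\mapsto A_b\,\alpha(M)$ on the algebra, first in the basis $(A_c)$ and then in the basis $(E_i)$. This gives

$$\sum_{c\in T_0}p^c_{b,c^\sigma}=\sum_{i:\ \alpha(E_i)=E_i}\theta_b(i). \tag{4}$$

Take $b=0$. The right side counts the idempotents fixed by $\alpha$, and the left side counts the $c\in T_0$ with $c^\sigma=c$. Such a $c$ lies in $\mathbb F_2$ because $\gcd(k,m)=1$, and it is $0$ because $\operatorname{Tr}(1)=1$ for odd $m$. So $E_0$ is the only fixed idempotent.

Now take $b\neq0$. The right side of (4) is $\theta_b(0)=n_b=q+1$. On the left, the term $c=0$ vanishes. For $c\ne0$, counting triangles at a fixed vertex in two ways gives $n_c\,p^c_{b,c^\sigma}=n_b\,p^b_{c,c^\sigma}$, and $n_b=n_c$ by Theorem 1(a). So the left side is the required sum. $\qquad\blacksquare$

## 5. Sources of the ingredients

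Observation (B) is classical: the exterior lines, together with the pencils on all the tangents, form the Witt–Bose–Shrikhande linear space (see [3]). The study of the valencies of these actions goes back to McDermott and to Camina and McDermott (see the introduction of [1]). The proof that $m$ divides $r$ is the usual argument for representations of a Frobenius group, here $F^*\rtimes\langle\phi\rangle$. Comparing the number of idempotents with the number of classes is also how the fusion theorem of [8] is proved. The case $b=0$ of (4) is the standard proof of Brauer's permutation lemma.
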